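# Poincaré series for arbitrary discrete groups in several complex variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the completeness theorem of Ahlfors and Bers to non-homogeneous domains, with no hypothesis on the discrete group. On a complete Kähler–Einstein manifold with negative Ricci curvature and bounded geometry, every integrable automorphic form of weight $m\ge2$ is the Poincaré series of an integrable holomorphic form. The Poincaré operator has a linear right inverse whose norm is bounded independently of the group, and we determine its kernel. The range of weights is optimal. This applies to Teichmüller spaces and to all uniformly squeezing domains. For an arbitrary bounded domain of holomorphy in $\mathbb C^n$ we prove surjectivity for $m\ge 2n+2$, with a constant depending only on $n$.

**Contents**

§1 Estimates on Kähler–Einstein manifolds
§2 Decomposition of automorphic forms
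§3 Weights of finite mass
§4 The completeness theorems
§5 Bounded domains and Teichmüller spaces
§6 Further remarks

---

Let $Y$ be a connected complex manifold of dimension $n$ with a complete Kähler metric $\omega$ such that $\operatorname{Ric}\omega=-\omega$. Every bounded domain of holomorphy is of this kind [MY]. Let $\Gamma\subset\operatorname{Aut}Y$ act properly discontinuously. We denote by $A_m(Y)$ the space of integrable holomorphic sections of $K_Y^m$, and by $A_m(\Gamma)$ the space of $\Gamma$-invariant holomorphic sections which are integrable over $Y/\Gamma$. The Poincaré series
$$\Theta F=\sum_{\gamma\in\Gamma}\gamma F,\qquad \gamma F=(\gamma^{-1})^*F,$$
defines an operator $\Theta:A_m(Y)\to A_m(\Gamma)$ of norm at most one.

**Problem.** *For which weights $m$ is $\Theta$ onto, whatever the group $\Gamma$? Which Poincaré series vanish?*

For the unit disc, Ahlfors [Ah] and Bers [Be] proved that $\Theta$ is onto for all $m\ge2$ and all Fuchsian groups, finitely generated or not. Bell [Bl], Earle [Ea] and Resnikoff [Re] treated homogeneous and symmetric domains. These proofs depend on $L^1$ and $L^\infty$ properties of the Bergman kernel. Kollár [Ko, Ch. 7] isolated these properties as two sufficient conditions and left open how restrictive they are.

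Without homogeneity, Lu and Zelditch [LZ] and Ma and Marinescu [MM] obtained surjectivity for compact quotients when the weight exceeds a bound depending on the manifold. See [ILMM] for recent work on high weights. The least admissible weight is left undetermined in [LZ]. Wu [Wu] draws attention to non-homogeneous domains and to quasi-projective quotients.

We solve both parts of the Problem for every $m\ge2$ when $Y$ has bounded geometry (Theorem 4.1). Nothing is assumed about the quotient, which may have infinite volume, cusps and isotropy groups of unbounded order. In particular the Ahlfors–Bers theorem holds for every subgroup of a Teichmüller modular group. When $Y$ is arbitrary we prove surjectivity for $m\ge2n+2$ (Theorem 4.2). In that generality the weights $2\le m\le 2n+1$ remain open.

The paper is arranged as follows. In §1 we prove an exponentially weighted $L^2$ estimate for singular metrics. In §2 we use it to split an automorphic form equivariantly into holomorphic pieces. This step replaces the reproducing formula of the classical proofs. For small $m$ the exponential decay is too slow to make the pieces integrable, so in §3 we construct weights which are not $\Gamma$-invariant and have finite mass. The main theorems are proved in §4 and applied in §5. Sharpness and duality are discussed in §6.

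## §1. Estimates on Kähler–Einstein manifolds

The complete Kähler–Einstein metric is unique, so $\Gamma$ acts by isometries. The group is countable, and the points with non-trivial stabilizer form a null set. Integrals over $Y/\Gamma$ are taken over a Borel fundamental domain. All integrals refer to $\omega^n/n!$, and $\|\cdot\|_1$ is the $L^1$ norm on $Y$.

The metric induced on $K=K_Y$ has curvature $\omega$. Norms are normalized so that $|d\bar z_j|=1$ at a point where $\omega=i\sum dz_j\wedge d\bar z_j$. Thus a real $1$-Lipschitz function $\tau$ satisfies $|\bar\partial\tau|^2\le 1/2$ almost everywhere.

Write $d$ for the distance, $V(x)=\operatorname{vol}B(x,1)$ and $h=\sqrt{2n-1}$. The Bishop–Gromov inequality gives, with $C=C(n)$,
$$V(x)\le C,\qquad \operatorname{vol}B(x,r)\le Ce^{hr}V(x),\qquad V(x)\le Ce^{h\,d(x,y)}V(y).\tag{1.1}$$
Summing over shells we obtain, with $C=C(n,\lambda)$,
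$$\int_Y e^{-\lambda d(x,\cdot)}\le C\quad(\lambda>h),\qquad \int_Y \frac{e^{-\lambda d(x,\cdot)}}{V}\le C\quad(\lambda>2h).\tag{1.2}$$

By a *weight* we mean a quasi-plurisubharmonic function on $Y$ which is locally bounded outside a proper analytic subset. We regard $K^k$-valued $(0,q)$-forms as $K^{k-1}$-valued $(n,q)$-forms. The following is a special case of [De, Théorème 5.1].

**Proposition 1.1 (Demailly).** *Let $\psi$ be a weight with $(k-1)\omega+i\partial\bar\partial\psi\ge\varepsilon\omega$, where $\varepsilon>0$. Let $q\ge1$, and let $g$ be a $\bar\partial$-closed $K^k$-valued $(0,q)$-form with $\int|g|^2e^{-\psi}<\infty$. Then $g=\bar\partial v$ for some $v$ with*
$$\int|v|^2e^{-\psi}\le\varepsilon^{-1}\int|g|^2e^{-\psi}.$$

We add a Lipschitz term to the weight by conjugating the operator. This device is familiar from the estimates of Agmon [Ag] and of Berndtsson and Charpentier [BC]. What matters later is that the admissible rate has order $\sqrt\varepsilon$.

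**Proposition 1.2 (Exponential estimate).** *Let $\psi$, $\varepsilon$, $q$ be as above. Let $y\in Y$, $0\le a<\sqrt{8\varepsilon}$ and $\Phi=\psi-a\,d(y,\cdot)$. Every $\bar\partial$-closed $K^k$-valued $(0,q)$-form $g$ with $\int|g|^2e^{-\Phi}<\infty$ can be written $g=\bar\partial v$, where*
$$\int|v|^2e^{-\Phi}\le\big(\sqrt\varepsilon-a/\sqrt8\big)^{-2}\int|g|^2e^{-\Phi}.$$

*Proof.* Let $T$ be the maximal extension of $\bar\partial$ on the spaces $L^2(e^{-\psi})$. It is closed because $\psi$ is locally bounded above. It is densely defined because $\psi$ is locally bounded off a closed null set.

Take $\beta\in\operatorname{Dom}T\cap\operatorname{Dom}T^*$ of degree $q$, and write $\beta=\beta_1+\beta_2$ with $\beta_1\in\ker T$ and $\beta_2\perp\ker T$. By Proposition 1.1, $\beta_1=Tv$ with $\sqrt\varepsilon\|v\|\le\|\beta_1\|$. Since $\|\beta_1\|^2=\langle v,T^*\beta\rangle$, we get $\sqrt\varepsilon\|\beta_1\|\le\|T^*\beta\|$. The form $\beta_2$ is the minimal solution of $T\beta_2=T\beta$, so $\sqrt\varepsilon\|\beta_2\|\le\|T\beta\|$. Therefore
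$$\varepsilon\|\beta\|^2\le\|T\beta\|^2+\|T^*\beta\|^2 .$$

Put $\tau=a\,d(y,\cdot)$. Multiplication by $e^{\tau/2}$ is an isometry from $L^2(e^{-\Phi})$ onto $L^2(e^{-\psi})$. It transforms $\bar\partial$ into $D=T-E$, where $E=\frac12\bar\partial\tau\wedge{}$. The operator $D$ has the same domain as $T$, and $D^2=0$. Almost everywhere we have
$$|E\beta|^2+|E^*\beta|^2=\tfrac14|\bar\partial\tau|^2|\beta|^2\le\tfrac{a^2}8|\beta|^2 .$$
By the triangle inequality,
$$\big(\|D\beta\|^2+\|D^*\beta\|^2\big)^{1/2}\ge\big(\sqrt\varepsilon-a/\sqrt8\big)\|\beta\|.$$
The usual Hilbert space lemma [Hö, §1.1], applied to the complex $D$, finishes the proof. ∎

## §2. Decomposition of automorphic forms

We need an equivariant partition of unity whose bounds do not depend on $\Gamma$. The orbits may be arbitrarily dense, so we weight its members by volume.

Cut a Borel fundamental domain into countably many Borel sets of diameter at most $1$ and discard those of measure zero. Call the remaining ones $E_j$, $j\in I_0$, and choose $y_j\in E_j$. The group acts freely on $I=\Gamma\times I_0$, and we identify $I_0$ with $\{1\}\times I_0$. For $i=(\gamma,j)$ put
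$$E_i=\gamma E_j,\qquad y_i=\gamma y_j,\qquad c_i=\operatorname{vol}E_i,\qquad b_i=c_i/V(y_i).$$
The sets $E_i$ partition $Y$ up to a null set. By (1.1) and (1.2), for all $x\in Y$,
$$\sum_{i}c_ie^{-\lambda d(x,y_i)}\le C\quad(\lambda>h),\qquad \sum_{i}b_ie^{-\lambda d(x,y_i)}\le C\quad(\lambda>2h).\tag{2.1}$$

Let $\eta(t)=\min\{1,\max\{3-t,0\}\}$ and define
$$S=\sum_i c_i\,\eta(d(\cdot,y_i)),\qquad \chi_i=c_i\,\eta(d(\cdot,y_i))/S .$$
Then $S\ge V$ and $|dS|\le CV$. Hence $\chi_i$ is Lipschitz, vanishes outside $B(y_i,3)$, and
$$\chi_i+|d\chi_i|\le C(n)\,b_i,\qquad \sum_i\chi_i=1,\qquad\chi_{\gamma i}\circ\gamma=\chi_i.\tag{2.2}$$
By (2.1) the sum may be differentiated term by term.

Fix $m\ge 2$. A *system of weights* is a family of weights $(\psi_y)_{y\in Y}$, together with constants $\varepsilon>0$, $0\le a<\sqrt{8\varepsilon}$ and $\ell\ge0$, such that
$$(m-1)\omega+i\partial\bar\partial\psi_y\ge\varepsilon\omega,\qquad \psi_{\gamma y}\circ\gamma=\psi_y,\qquad \psi_y\le\psi_z+\ell\,d(y,z).\tag{2.3}$$
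Given such a system we put $\Phi_y=\psi_y-a\,d(y,\cdot)$ and
$$\|v\|_y^2=\int_Y|v|^2e^{-\Phi_y},\qquad N_y(f)^2=\int_{B(y,3)}|f|^2e^{-\Phi_y},\qquad M_y^2=\int_Ye^{\Phi_y}.$$
The norms $\|\cdot\|_y$ and $\|\cdot\|_z$ are uniformly equivalent when $d(y,z)\le6$. The Cauchy–Schwarz inequality gives
$$\|v\|_1\le M_y\|v\|_y.\tag{2.4}$$
Let $\mathcal F$ be the space of holomorphic sections $f$ of $K^m$ with $N_y(f)<\infty$ for all $y$.

**Proposition 2.1.** *There are sections $v_{ki}(f)=-v_{ik}(f)$ of $K^m$, for $i,k\in I$, depending linearly on $f\in\mathcal F$, such that:*

1. *$v_{\gamma k,\gamma i}(\gamma f)=\gamma\,v_{ki}(f)$;*
2. *$\|\chi_if\|_{y_i}+\sum_k\|v_{ki}(f)\|_{y_i}\le C\,b_i\,N_{y_i}(f)$, with $C=C(n,\varepsilon,a,\ell)$;*
3. *$P_if:=\chi_if-\sum_kv_{ki}(f)$ is holomorphic.*

*Proof.* We use Whitney's elementary forms [Wh]. For a tuple $\sigma=(i_0,\dots,i_q)$ let $b_\sigma=b_{i_0}\cdots b_{i_q}$ and
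$$e_\sigma=q!\,f\sum_{j=0}^q(-1)^j\chi_{i_j}\,\bar\partial\chi_{i_0}\wedge\dots\wedge\widehat{\bar\partial\chi_{i_j}}\wedge\dots\wedge\bar\partial\chi_{i_q}.$$
This $(0,q)$-form is alternating in $\sigma$. Write $k\sigma=(k,i_0,\dots,i_q)$. Since $\sum\chi_k=1$ and $\sum\bar\partial\chi_k=0$, we have
$$\bar\partial e_\sigma=(q+1)!\,f\,\bar\partial\chi_{i_0}\wedge\dots\wedge\bar\partial\chi_{i_q}=\sum_ke_{k\sigma}.\tag{2.5}$$
Call $\sigma$ *close* if the points $y_{i_0},\dots,y_{i_q}$ have mutual distances at most $6$. The form $e_\sigma$ vanishes unless $\sigma$ is close. By (2.2), $\|e_\sigma\|_{y_i}\le Cb_\sigma N_{y_i}(f)$ for every entry $i$ of $\sigma$.

For $q\ge1$ we construct, by descending induction on $q$, forms $v_\sigma$ of degree $q-1$. They will be alternating in $\sigma$, linear in $f$, equivariant, and zero unless $\sigma$ is close. They will also satisfy
$$\bar\partial v_\sigma=g_\sigma:=e_\sigma-\sum_kv_{k\sigma},\qquad\|v_\sigma\|_{y_i}\le Cb_\sigma N_{y_i}(f)\quad(i\in\sigma).\tag{2.6}$$
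For $q>n$ we take $v_\sigma=0$.

Let $0\le q\le n$ and suppose that the construction has been made for all longer tuples. By (2.1), the sum of the $b_k$ with $d(y_k,y_i)\le6$ is bounded. So the series defining $g_\sigma$ converges absolutely, and
$$\|g_\sigma\|_{y_i}\le\|e_\sigma\|_{y_i}+\sum_k\|v_{k\sigma}\|_{y_i}\le Cb_\sigma N_{y_i}(f)\qquad(i\in\sigma).\tag{2.7}$$
The double series $\sum_{k,l}v_{lk\sigma}$ converges absolutely for the same reason. Convergence in $\|\cdot\|_{y_i}$ implies convergence in $L^2_{\rm loc}$. Hence (2.5), (2.6) and alternation give
$$\bar\partial g_\sigma=\sum_ke_{k\sigma}-\sum_k\Big(e_{k\sigma}-\sum_lv_{lk\sigma}\Big)=\sum_{k,l}v_{lk\sigma}=0.$$

If $q\ge1$, let $v'_\sigma$ be the solution of $\bar\partial v'_\sigma=g_\sigma$ of least norm $\|\cdot\|_{y_{i_0}}$. It exists by Proposition 1.2. Being minimal, it is linear in $f$, equivariant, and zero when $g_\sigma=0$. Put
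$$v_\sigma=\frac1{(q+1)!}\sum_\pi\operatorname{sgn}(\pi)\,v'_{\pi\sigma},$$
where $\pi$ runs over the permutations of the entries. As $g_\sigma$ is alternating, $\bar\partial v_\sigma=g_\sigma$. The bound in (2.6) follows from (2.7), because the norms attached to the entries of a close tuple are uniformly equivalent.

For $q=0$ we have $g_{(i)}=P_if$. It is $\bar\partial$-closed, hence holomorphic, and (2.7) is assertion 2. ∎

**Proposition 2.2.** *Let $f\in A_m(\Gamma)\cap\mathcal F$. Suppose that for some $\lambda>2h$ and some $C_0$,*
$$M_yN_y(f)\le C_0\int_Y|f|\,e^{-\lambda d(y,\cdot)}\qquad(y\in Y).\tag{2.8}$$
*Then $Rf:=\sum_{j\in I_0}P_jf$ belongs to $A_m(Y)$ and $\Theta Rf=f$. Moreover $\|Rf\|_1\le C\int_{Y/\Gamma}|f|$, where $C=C(n,\varepsilon,a,\ell,\lambda,C_0)$.*

*Proof.* We combine (2.4), Proposition 2.1 and (2.8), and then use the invariance of $|f|$ and (2.1):
$$
\begin{aligned}
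\sum_{j\in I_0}\Big(\|\chi_jf\|_1+\sum_k\|v_{kj}(f)\|_1\Big)&\le C\sum_{j\in I_0}b_j\int_Y|f|\,e^{-\lambda d(y_j,\cdot)}\\
&=C\int_{Y/\Gamma}|f|\sum_{i\in I}b_ie^{-\lambda d(y_i,\cdot)}\le C\int_{Y/\Gamma}|f|.
\end{aligned}\tag{2.9}
$$
This proves the bound for $Rf$. It also shows that the invariant function $\sum_{i,k\in I}|v_{ki}(f)|$ is integrable over $Y/\Gamma$, hence finite almost everywhere. By equivariance and antisymmetry,
$$\Theta Rf=\sum_{i\in I}P_if=f-\sum_{i,k}v_{ki}(f)=f.\qquad∎$$

## §3. Weights of finite mass

We say that $Y$ has *bounded geometry* if there is $\Lambda\ge1$ with the following property. Every point is the centre of a holomorphic chart $w$, mapping a neighbourhood biholomorphically onto the unit ball, in which
$$\Lambda^{-1}\,i\partial\bar\partial|w|^2\le\omega\le\Lambda\,i\partial\bar\partial|w|^2 .$$
In this section $Y$ is non-compact and has bounded geometry. Constants may depend on $n$, $\Lambda$ and the numerical parameters of each statement, but never on points of $Y$.

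The function $V$ is now bounded below by a positive constant. For holomorphic sections $s$ of $K^k$, the mean value inequality in a chart gives
$$|s(x)|^p\le C_k\int_{B(x,1)}|s|^p,\qquad p=1,2.\tag{3.1}$$

**Lemma 3.1.** *There is $k_0\ge2$ such that for all $k\ge k_0$ and $x\in Y$ some $s\in H^0(Y,K^k)$ satisfies $|s(x)|=1$ and $\int|s|^2\le C_k$.*

*Proof.* Let $\kappa$ be a fixed cut-off function in the unit ball, equal to $1$ near $0$. In the chart at $x$ put $\psi=n\kappa\log|w|^2$, and extend it by zero. Then $\psi\le0$ and $i\partial\bar\partial\psi\ge-C\omega$. Let $s_0=\kappa\,(dw_1\wedge\dots\wedge dw_n)^k$. For $k\ge C+2$, Proposition 1.1 solves $\bar\partial v=\bar\partial s_0$ with $\int|v|^2e^{-\psi}\le C_k$. Since $e^{-\psi}$ is not integrable at $x$, we have $v(x)=0$. It remains to normalize $s_0-v$. ∎

Next we produce a pole at an arbitrarily small cost in curvature. The dimension of a space of $L^2$ sections is the integral of its density, as in Atiyah [At]. Hence finitely many linear conditions can be felt only on a set of bounded size. Comparing a finite-dimensional space of jets with the supply of $L^2$ sections is the technique used for weak Lefschetz theorems by Napier and Ramachandran [NR] and by Todor, Chiose and Marinescu [TCM, §6].

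**Lemma 3.2.** *Let $\delta>0$. There are constants $R_*$ and $C$ with the following property. For every $z\in Y$ there are a weight $p\le0$ and a number $t\in[3,R_*-2]$ such that*

- *$i\partial\bar\partial p\ge-\delta\omega$;*
- *$e^{-p}$ is not integrable near $z$;*
- *$p\ge-C$ on the shell $\{t\le d(z,\cdot)\le t+1\}$.*

*Proof.* Let $H$ be the space of $L^2$ holomorphic sections of $K^{k_0}$. Its density $\rho$ is the sum of $|s|^2$ over an orthonormal basis, and also the supremum of $|s|^2$ over the unit ball. By Lemma 3.1 and (3.1), $c_1\le\rho\le C_1$ with $c_1>0$.

Put $r=\lceil nk_0/\delta\rceil$. Let $H'\subset H$ consist of the sections vanishing to order at least $r$ at $z$, and let $\rho'$ be its density. Then $\rho''=\rho-\rho'$ is the density of the orthogonal complement, so
$$\int_Y\rho''=\operatorname{codim}H'\le r^n.$$

If $\rho''(x)>c_1/2$, then (3.1) gives $\int_{B(x,1)}\rho''\ge c_2>0$. Consequently a set of such points with mutual distances at least $2$ has at most $r^n/c_2$ elements. The shells
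$$\{3\nu\le d(z,\cdot)\le3\nu+1\},\qquad\nu=1,\dots,\lfloor r^n/c_2\rfloor+1,$$
are non-empty and have mutual distances at least $2$. On one of them we therefore have $\rho'\ge c_1/2$.

Take $p=(\delta/k_0)\log(\rho'/C_1)$. The curvature bound holds because $k_0\omega+i\partial\bar\partial\log\rho'\ge0$. Near $z$ the Cauchy estimates give $\rho'\le C|w|^{2r}$, whence $e^{-p}\ge c|w|^{-2n}$. ∎

We now add copies of $K$ one at a time, using the sections of each stage as the metric for the next. Such towers were introduced by Siu [Si] for the invariance of plurigenera; see also Păun [Pă] and Tsuji [Ts]. Here each stage improves the integrability at infinity.

**Lemma 3.3 (Adding one copy of $K$).** *Let $0<\theta<1$, and let $R_*$ correspond to $\delta=\theta/2$ in Lemma 3.2. Let $k\ge k_0$, $R\ge1$ and $y\in Y$. Suppose that $\psi\le0$ is a weight with*
$$k\omega+i\partial\bar\partial\psi\ge0,\qquad \psi\ge-C_1\ \text{ on }B(y,R+R_*).$$
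*Then there is a weight $\psi'\le0$ with*
$$(k+1)\omega+i\partial\bar\partial\psi'\ge0,\qquad\psi'\ge-C_2\ \text{ on }B(y,R),\qquad\int_Ye^{\psi'-(1-\theta)\psi}\le C_2,$$
*where $C_2=C_2(n,\Lambda,\theta,k,R,C_1)$.*

*Proof.* Fix $z\in B(y,R)$. Take a section $s$ of $K^{k+1}$ from Lemma 3.1 with $|s(z)|=1$, and take $p$, $t$ from Lemma 3.2. Let $\kappa$ be a $1$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B(z,t)$ and to $0$ outside $B(z,t+1)$.

The weight $\varphi=(1-\theta)\psi+p$ satisfies $k\omega+i\partial\bar\partial\varphi\ge\frac\theta2\omega$. It is bounded below by a uniform constant on the support of $\bar\partial\kappa$. By Proposition 1.1 there is $v$ with $\bar\partial v=\bar\partial(\kappa s)$ and $\int|v|^2e^{-\varphi}\le C$. Near $z$ the section $v$ is holomorphic and $e^{-\varphi}\ge e^{-p}$, so $v(z)=0$. The holomorphic section $s_z=\kappa s-v$ therefore satisfies
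$$|s_z(z)|=1,\qquad\int|s_z|^2\le\int|s_z|^2e^{-(1-\theta)\psi}\le C.$$

By the Cauchy estimates, $|s_z|\ge c$ on $B(z,r)$, with uniform $c,r>0$. Choose a maximal $r$-separated subset $Z$ of $B(y,R)$. Its cardinality is uniformly bounded, by the Bishop–Gromov inequality. The function
$$\psi'=\log\sum_{z\in Z}|s_z|^2-C$$
has the required properties when $C$ is large enough, in view of (3.1). ∎

**Proposition 3.4.** *There are positive constants $\varepsilon$, $a$, $C$, depending only on $n$ and $\Lambda$, with $a<\sqrt{8\varepsilon}$ and with the following property. For every $y\in Y$ there is a weight $u\le0$ such that $e^u$ is continuous and*
$$\omega+i\partial\bar\partial u\ge\varepsilon\omega,\qquad u\ge-C\ \text{ on }B(y,5),\qquad\int_Ye^{u-a\,d(y,\cdot)}\le C.$$

*Proof.* Fix an integer $J\ge3$ with $\sqrt J>(k_0+2)h$. Choose $\theta\in(0,1)$ such that
$$\sum_{j=0}^{J-1}(1-\theta)^j=J-1.$$
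Start with $\psi_0=0$. For $j=0,\dots,J-1$ apply Lemma 3.3 to $\psi_j$, with $k=k_0+j$ and $R=5+(J-1-j)R_*$, and call the result $\psi_{j+1}$. Then $\psi_J\ge-C$ on $B(y,5)$ and $(k_0+J)\omega+i\partial\bar\partial\psi_J\ge0$. We have the telescoping identity
$$\psi_J=\sum_{j=0}^{J-1}(1-\theta)^{J-1-j}\big(\psi_{j+1}-(1-\theta)\psi_j\big).$$
The coefficients add up to $J-1$, so Hölder's inequality gives
$$\int_Y e^{\psi_J/(J-1)}\le C.$$

Now set
$$\varepsilon=\frac1J,\qquad a=\frac1{\sqrt J},\qquad u=\frac{1-\varepsilon}{k_0+J}\,\psi_J.$$
Only the last inequality of the statement needs proof. Write $u=\alpha\,\psi_J/(J-1)$, where $\alpha=(1-\varepsilon)(J-1)/(k_0+J)$. Then $0<1-\alpha\le(k_0+2)/J$, and so
$$\frac a{1-\alpha}\ge\frac{\sqrt J}{k_0+2}>h.$$
By Hölder's inequality and (1.2),
$$\int e^{u-a\,d(y,\cdot)}\le\Big(\int e^{\psi_J/(J-1)}\Big)^{\alpha}\Big(\int e^{-a\,d(y,\cdot)/(1-\alpha)}\Big)^{1-\alpha}\le C.\qquad∎$$

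The tower misses the required exponent by a quantity of order $1/J$, while Proposition 1.2 supplies decay of order $1/\sqrt J$. This is why the weight $m=2$ is reached.

## §4. The completeness theorems

**Theorem 4.1.** *Let $(Y,\omega)$ be a complete Kähler manifold with $\operatorname{Ric}\omega=-\omega$ and bounded geometry, and let $m\ge2$. There is a constant $C=C(n,\Lambda,m)$ such that the following holds for every properly discontinuous group $\Gamma\subset\operatorname{Aut}Y$.*

1. *The operator $\Theta:A_m(Y)\to A_m(\Gamma)$ is onto, and has a linear right inverse of norm at most $C$.*
2. *A section $F\in A_m(Y)$ satisfies $\Theta F=0$ if and only if*
$$F=\sum_{\gamma\in\Gamma}(\gamma G_\gamma-G_\gamma)$$
*with $G_\gamma\in A_m(Y)$ and $\sum_\gamma\|G_\gamma\|_1<\infty$. One can then arrange that $\sum_\gamma\|G_\gamma\|_1\le C\|F\|_1$.*

*Proof.* If $Y$ is compact then $\Gamma$ is finite. In that case $f\mapsto f/|\Gamma|$ is a right inverse, and we may take $G_\gamma=-F/|\Gamma|$. Assume from now on that $Y$ is not compact.

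*Step 1. The system of weights.* For $j\in I_0$ let $u_j$ be the weight which Proposition 3.4 attaches to $y_j$. Put $u_{\gamma j}=u_j\circ\gamma^{-1}$, which is well defined because $\Gamma$ acts freely on $I$. With $\ell=a+h+1$ define
$$\psi_y=\log\sum_{i\in I}c_i\,e^{u_i-\ell\,d(y,y_i)}.$$
The series of continuous functions converges uniformly, by (2.1). Sums of logarithmically plurisubharmonic functions are logarithmically plurisubharmonic. Applying this with a local potential of $(1-\varepsilon)\omega$, we see that $\psi_y$ is a weight with $\omega+i\partial\bar\partial\psi_y\ge\varepsilon\omega$. The other two conditions in (2.3) are immediate.

By Proposition 3.4 and (2.1),
$$M_y^2\le\sum_ic_i\,e^{-(\ell-a)d(y,y_i)}\int_Ye^{u_i-a\,d(y_i,\cdot)}\le C.$$
The $c_i$ with $d(y,y_i)\le2$ add up to at least $V(y)$, and for these indices $u_i\ge-C$ on $B(y,3)$. Hence $\psi_y\ge-C$ on $B(y,3)$. By (3.1), every holomorphic section $f$ of $K^m$ lies in $\mathcal F$ and satisfies
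$$M_yN_y(f)\le C\sup_{B(y,3)}|f|\le C\int_{B(y,4)}|f|.\tag{4.1}$$

*Step 2. Surjectivity.* Inequality (4.1) implies (2.8) with $\lambda=2h+1$. So assertion 1 follows from Proposition 2.2. The right inverse $R$ is linear because the weights do not depend on $f$.

*Step 3. The kernel.* Let $F\in A_m(Y)$. From (2.4), Proposition 2.1, (4.1) and (2.1) we get
$$\sum_{i\in I}\Big(\|\chi_iF\|_1+\sum_k\|v_{ki}(F)\|_1\Big)\le C\sum_{i\in I}b_i\int_{B(y_i,4)}|F|\le C\|F\|_1.$$
By antisymmetry, $F=\sum_iP_iF$. Put
$$G_\gamma=\sum_{j\in I_0}P_j(\gamma^{-1}F)=\gamma^{-1}\sum_{j\in I_0}P_{\gamma j}F.$$
Then $\sum\|G_\gamma\|_1\le C\|F\|_1$ and $\sum\gamma G_\gamma=F$.

By (4.1), each $P_j$ is continuous from the $L^1_{\rm loc}$ topology on holomorphic sections to $L^1(Y)$. The series $\Theta F$ converges in $L^1_{\rm loc}$. Therefore $\sum_\gamma G_\gamma=\sum_jP_j\Theta F=R\Theta F$, and
$$F-R\Theta F=\sum_\gamma(\gamma G_\gamma-G_\gamma).$$
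This gives the stated representation when $\Theta F=0$. Conversely, $\Theta$ is continuous and annihilates every $\gamma G-G$. ∎

Without bounded geometry we have neither §3 nor (3.1). We use the automorphic form itself as the weight, which turns the $L^2$ estimates into $L^1$ estimates.

**Theorem 4.2.** *Let $(Y,\omega)$ be any complete Kähler manifold of dimension $n$ with $\operatorname{Ric}\omega=-\omega$. Let $\Gamma\subset\operatorname{Aut}Y$ be properly discontinuous and let $m\ge2n+2$. Then every $f\in A_m(\Gamma)$ is the Poincaré series of some $F\in A_m(Y)$ with*
$$\int_Y|F|\le C(n)\int_{Y/\Gamma}|f|.$$

*Proof.* We may assume $f\ne0$. Put $\psi_y=\log|f|$ for all $y$. This is a $\Gamma$-invariant weight, and the Poincaré–Lelong formula gives
$$(m-1)\omega+i\partial\bar\partial\psi_y\ge\Big(\frac m2-1\Big)\omega\ge n\omega.$$
So (2.3) holds with $\varepsilon=n$ and $\ell=0$. Take $a=\sqrt{8n-2}$, so that $2h<a<\sqrt{8\varepsilon}$. We have
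$$M_y^2=\int_Y|f|e^{-a\,d(y,\cdot)},\qquad N_y(f)^2=\int_{B(y,3)}|f|e^{a\,d(y,\cdot)}\le e^{6a}M_y^2.$$
Thus $f\in\mathcal F$, and (2.8) holds with $\lambda=a$ and $C_0=e^{3a}$. All these parameters depend only on $n$, and Proposition 2.2 concludes the proof. ∎

## §5. Bounded domains and Teichmüller spaces

A discrete group of automorphisms of a bounded domain acts properly discontinuously, by a theorem of H. Cartan.

A bounded domain $D\subset\mathbb C^n$ is *uniformly squeezing* if there is $r>0$ with the following property. For each $x\in D$, some injective holomorphic map $\phi:D\to\mathbb C^n$ satisfies $\phi(x)=0$ and $\mathbb B_r\subset\phi(D)\subset\mathbb B_1$. Finite-dimensional Teichmüller spaces are uniformly squeezing [Ye]. So are bounded convex domains [KZ] and strongly pseudoconvex domains with $C^2$ boundary [DGZ].

We write $k_D(z)$ for the Bergman kernel on the diagonal, $j_\gamma$ for the Jacobian of $\gamma$, and $d\mu$ for Lebesgue measure.

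**Corollary 5.1.** *Let $D$ be uniformly squeezing, let $m\ge2$, and let $\Gamma\subset\operatorname{Aut}D$ be any discrete group. Let $f$ be holomorphic on $D$, with*
$$f(\gamma z)j_\gamma(z)^m=f(z)\quad(\gamma\in\Gamma),\qquad\|f\|:=\int_{D/\Gamma}|f|\,k_D^{1-m/2}\,d\mu<\infty.$$
*Then there is a holomorphic function $F$ on $D$, depending linearly on $f$, such that*
$$f(z)=\sum_{\gamma\in\Gamma}F(\gamma z)j_\gamma(z)^m,\qquad\int_D|F|\,k_D^{1-m/2}\,d\mu\le C(D,m)\,\|f\|.$$
*The vanishing Poincaré series are those described in Theorem 4.1.*

*Proof.* Yeung [Ye] proved that $D$ carries a complete Kähler–Einstein metric $\omega$ which is uniformly equivalent to the Kobayashi metric. On $\mathbb B_{r/2}$ the Kobayashi metric of $\phi(D)$ lies between those of $\mathbb B_1$ and $\mathbb B_r$. So the charts $2\phi/r$ show that $\omega$ has bounded geometry.

Similarly $k_{\phi(D)}(0)$ lies between $k_{\mathbb B_1}(0)$ and $k_{\mathbb B_r}(0)$. Hence the volume forms $k_D\,d\mu$ and $\omega^n$ are uniformly equivalent. The norms in the statement are therefore equivalent to those of $A_m(\Gamma)$ and $A_m(D)$, and Theorem 4.1 applies. ∎

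**Corollary 5.2.** *Let $T_{g,k}$ be the Teichmüller space of curves of genus $g$ with $k$ punctures, where $3g-3+k>0$. For every subgroup $\Gamma$ of the Teichmüller modular group and every $m\ge2$, the operator $\Theta:A_m(T_{g,k})\to A_m(\Gamma)$ is onto. It has a linear right inverse whose norm is bounded in terms of $g$, $k$ and $m$ alone.*

This is the case $D=T_{g,k}$ of Corollary 5.1. It includes the moduli space itself, and also quotients of infinite volume such as the Torelli space.

**Corollary 5.3.** *Let $Y$ be a bounded domain of holomorphy in $\mathbb C^n$. Alternatively, let $Y$ be a connected covering of $X\smallsetminus Z$, where $X$ is a projective $n$-fold and $Z$ is a simple normal crossing divisor with $K_X+Z$ ample. Then $\Theta$ is onto for every properly discontinuous $\Gamma\subset\operatorname{Aut}Y$ and every $m\ge2n+2$.*

*Proof.* A complete Kähler–Einstein metric with negative Ricci curvature exists by [MY] in the first case and by [Kb] in the second. Apply Theorem 4.2. ∎

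By Griffiths [Gr], every point of a smooth quasi-projective variety has a Zariski neighbourhood uniformized by a bounded domain of holomorphy. Corollary 5.3 applies to all these uniformizations.

## §6. Further remarks

**Remark 6.1.** The condition $m\ge2$ in Theorem 4.1 cannot be relaxed. On the unit disc, $A_1(Y)$ consists of the holomorphic $F$ with $\int|F|(1-|z|^2)^{-1}d\mu<\infty$. This space is zero, because the circular means of $|F|$ increase with the radius. For a compact quotient of genus $g\ge2$, however, $A_1(\Gamma)$ has dimension $g$.

**Remark 6.2.** Theorem 4.1 has a dual form. By assertion 2, a $\Gamma$-invariant continuous functional $\xi$ on $A_m(Y)$ vanishes on $\ker\Theta$, so $\xi=(\xi\circ R)\circ\Theta$. Thus $\Theta^*$ identifies $A_m(\Gamma)^*$ with the space of invariant functionals on $A_m(Y)$, and the norms are equivalent uniformly in $\Gamma$. For the disc and $m=2$ this is the familiar description of the tangent space to the Teichmüller space of $\Gamma$ inside that of the universal Teichmüller space.

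**Remark 6.3.** We have not proved that the orthogonal Bergman projection is bounded on $L^1$, which is part of Kollár's conditions. The construction of §2 avoids that question. Nor do we claim that $F$ can be chosen to be a bounded function, as is asked in [Wu] for compact quotients.

## References

[Ag] S. Agmon, *Lectures on exponential decay of solutions of second-order elliptic equations*, Princeton Univ. Press, 1982.

[Ah] L. V. Ahlfors, *Eine Bemerkung über Fuchssche Gruppen*, Math. Z. 84 (1964).

[At] M. F. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976).

[BC] B. Berndtsson, Ph. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000).

[Be] L. Bers, *Automorphic forms and Poincaré series for infinitely generated Fuchsian groups*, Amer. J. Math. 87 (1965).

[Bl] D. Bell, *Poincaré series representations of automorphic forms*, thesis, 1966.

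[De] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).

[DGZ] F. Deng, Q. Guan, L. Zhang, *Properties of squeezing functions and global transformations of bounded domains*, Trans. Amer. Math. Soc. 368 (2016).

[Ea] C. J. Earle, *Some remarks on Poincaré series*, Compositio Math. 21 (1969).

[Gr] Ph. A. Griffiths, *Complex-analytic properties of certain Zariski open sets on algebraic varieties*, Ann. of Math. 94 (1971).

[Hö] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

[ILMM] L. Ioos, W. Lu, X. Ma, G. Marinescu, *Bergman kernels and Poincaré series*, arXiv:2603.04842.

[Kb] R. Kobayashi, *Kähler–Einstein metric on an open algebraic manifold*, Osaka J. Math. 21 (1984).

[Ko] J. Kollár, *Shafarevich maps and automorphic forms*, Princeton Univ. Press, 1995.

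[KZ] K.-T. Kim, L. Zhang, *On the uniform squeezing property of bounded convex domains in $\mathbb C^n$*, Pacific J. Math. 282 (2016).

[LZ] Z. Lu, S. Zelditch, *Szegő kernels and Poincaré series*, arXiv:1309.7088.

[MM] X. Ma, G. Marinescu, *Exponential estimate for the asymptotics of Bergman kernels*, arXiv:1310.3776.

[MY] N. Mok, S.-T. Yau, *Completeness of the Kähler–Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions*, Proc. Sympos. Pure Math. 39, Part 1 (1983).

[NR] T. Napier, M. Ramachandran, *The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of Kähler manifolds*, J. Amer. Math. Soc. 11 (1998).

[Pă] M. Păun, *Siu's invariance of plurigenera: a one-tower proof*, J. Differential Geom. 76 (2007).

[Re] H. L. Resnikoff, *Supplement to "Some remarks on Poincaré series"*, Compositio Math. 21 (1969).

[Si] Y.-T. Siu, *Invariance of plurigenera*, Invent. Math. 134 (1998).

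[TCM] R. Todor, I. Chiose, G. Marinescu, *$L^2$–Riemann–Roch inequalities for covering manifolds*, arXiv preprint, February 2000.

[Ts] H. Tsuji, *Dynamical construction of Kähler–Einstein metrics*, Nagoya Math. J. 199 (2010).

[Wh] H. Whitney, *Geometric integration theory*, Princeton Univ. Press, 1957.

[Wu] J. Wu, *Poincaré series and very ampleness criterion for pluri-canonical bundles*, arXiv:1504.00081.

[Ye] S.-K. Yeung, *Geometry of domains with the uniform squeezing property*, Adv. Math. 221 (2009).
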